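\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\eh}{\widehat{\mathfrak{e}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
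\DeclareMathOperator{\Hom}{Hom}

\title{Scalar orthogonality for rational matrix weights:\\ existence and optimal genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charlier proved that the Christoffel--Darboux (CD) kernel of a diagonalizable rational matrix weight is equivalent to a scalar reproducing kernel on the spectral curve of the weight. We show that every $r\times r$ rational weight with non-zero determinant, diagonalizable or not, has such a scalar description, and that the scalar function spaces can always be taken to be full Riemann--Roch spaces on a connected Riemann surface. We then minimize the genus of this surface. For a generic weight of degree $d\geq 2$ the minimum is $\lceil r(r-1)(d-1)/3\rceil-r+1$, with the single exception $(r,d)=(3,2)$, whereas the spectral curve has genus $r(r-1)d/2-r+1$. In particular, a generic matrix CD kernel reduces to a scalar CD kernel in the plane exactly when $d\leq1$ or $r=d=2$. For $r=2$ we also find the largest genus that a weight of degree $d$ can require.
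\end{abstract}

\section{Introduction and statement of results}\label{sec:intro}

Let $\cP_{N-1}^{j\times k}$ be the space of $j\times k$ matrix polynomials of degree at most $N-1$, and let $\cP_{N-1}=\cP_{N-1}^{1\times1}$. Fix $r\geq2$, a finite union $\gamma\subset\C$ of piecewise smooth oriented curves, and a rational $r\times r$ matrix $W$ without poles on $\gamma$. We study the pairing
\begin{equation}\label{pairing}
\langle P,Q\rangle=\int_\gamma P(z)W(z)Q(z)\,dz,\qquad P\in\cP_{N-1}^{1\times r},\quad Q\in\cP_{N-1}^{r\times 1}.
\end{equation}
For unbounded $\gamma$ we require $W(z)=O(z^{-2N})$ as $z\to\infty$.

Suppose that $W(z)$ is diagonalizable for all but finitely many $z$. Charlier \cite[Theorem 1.5]{Ch} showed that \eqref{pairing} is then equivalent to a scalar pairing on the spectral curve $\det(W(z)-\lambda I_r)=0$. This result has three limitations. It excludes Jordan blocks. Its scalar function spaces may be proper subspaces of Riemann--Roch spaces, so that even in genus $0$ the scalar kernel need not be a CD kernel \cite[Example 1.17]{Ch}. Finally, the spectral curve usually has large genus, and it is not known whether a simpler surface would do. We remove the first two limitations, and we determine the smallest possible genus for generic weights of every size and degree.

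Throughout, we assume that $\det W\not\equiv0$. If this fails, then $PW\equiv0$ for some non-zero polynomial row $P$, and \eqref{pairing} is degenerate for all large $N$. We write
\[
W=\sigma T,
\]
where $\sigma$ is a scalar rational function and $T$ is a matrix polynomial whose entries have no common zero. The \emph{degree} of $W$ is $d=\deg T$.

\paragraph{Earlier works.} Pairings of the form \eqref{pairing} entered the theory of periodic tilings through Duits and Kuijlaars \cite{DK}. Reductions to scalar orthogonality for particular $2\times2$ weights have been used for asymptotic analysis by Groot and Kuijlaars \cite{GK} and, recently, by Alves \cite{Al}. Apart from \cite{Ch}, the work closest to ours is that of Bertola \cite{BeAb}; see also \cite{BePade,BeEll}. He studies biorthogonal sections of line bundles on a Riemann surface, characterizes them by a $2\times2$ Riemann--Hilbert (RH) problem, and pushes them down to matrix orthogonal polynomials. In the opposite direction, starting from a rational $W$, he uses the spectral curve. He also points out that multiplying $W$ by constant matrices changes the spectral curve but hardly changes the orthogonality. Our existence proof builds on this remark and on the spectral correspondence \cite{BNR}. To our knowledge, the minimal genus has not been studied before.

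We reduce the minimal genus problem to passing a curve through general points of $\PP^1\times\PP^{r-1}$. The underlying dictionary, between elementary modifications of a bundle and points of a cover, is familiar for Higgs bundles \cite{Wi}. Interpolation by curves in projective space was solved in \cite{ALY,LV}. We do not use those results, but like them we use the nodal curve technique of Hartshorne and Hirschowitz \cite{HH}, which we combine with a rescaling and a Terracini-type tangent space computation.

\paragraph{CD kernel.} The CD kernel $\cR_N^W(w,z)$ is the $r\times r$ matrix polynomial, of degree at most $N-1$ in each variable, such that
\[
\langle P,\cR_N^W(\cdot,z)\rangle=P(z),\qquad \langle \cR_N^W(w,\cdot),Q\rangle=Q(w)
\]
for all $P,Q$ as in \eqref{pairing}. It exists if and only if \eqref{pairing} is non-degenerate, and it then equals $\sum_iQ_i(w)P_i(z)$ for any pair of dual bases $(P_i)$, $(Q_i)$.

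\paragraph{Scalar models.} Let $\M$ be a connected compact Riemann surface of genus $g$, and let $\pi:\M\to\PP^1$ have degree $r$. We identify functions of $z$ with their pull-backs to $\M$. We write $z^{(1)},\ldots,z^{(r)}$ for the points above $z$, and set
\[
\Xi=\pi^*(\infty),\qquad \delta=g+r-1,\qquad \cL(D)=\{f:\dv f\geq-D\}.
\]
For a non-zero row or column $v$ of meromorphic functions on $\M$, let $D_v$ be the smallest divisor such that $\cL(D_v)$ contains all entries of $v$. The number $\deg v:=\deg D_v$ is the degree of the map $[v]:\M\to\PP^{r-1}$.

\begin{definition}\label{def:model}
A \emph{scalar model} of $W$ on $(\M,\pi)$ consists of a column $\e$, a row $\eh$ and a scalar $\lambda$, all meromorphic on $\M$, such that
\begin{equation}\label{model}
W(z)=\sum_{j=1}^r\e(z^{(j)})\,\lambda(z^{(j)})\,\eh(z^{(j)})
\end{equation}
for all but finitely many $z$. Put $D_N=D_\e+(N-1)\Xi$ and $\widehat D_N=D_{\eh}+(N-1)\Xi$. The model is \emph{complete} if, for all $N\geq1$,
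\begin{equation}\label{complete}
L_N:=\{P\e:P\in\cP_{N-1}^{1\times r}\}=\cL(D_N),\qquad \widehat L_N:=\{\eh Q:Q\in\cP_{N-1}^{r\times 1}\}=\cL(\widehat D_N).
\end{equation}
We denote by $g(W)$ the smallest genus of a complete scalar model of $W$.
\end{definition}

In matrix form \eqref{model} reads $W=E\Lambda\widehat E$, where $E$ has columns $\e(z^{(j)})$, $\widehat E$ has rows $\eh(z^{(j)})$, and $\Lambda$ is diagonal. The construction of \cite{Ch} is the case $\widehat E=E^{-1}$, and there \eqref{complete} holds in general only with inclusions. The rational weights produced in \cite{BeAb} come with complete models, in which the two line bundles are dual up to a fixed twist. We impose no relation between $\e$ and $\eh$.

Completeness has a simple numerical form. Call a vector $v$ of $r$ meromorphic functions \emph{admissible} if its entries are linearly independent over $\C(z)$ and $\deg v=\delta$.

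\begin{proposition}\label{prop:criterion}
\begin{itemize}
\item[(a)] If the entries of $v$ are independent over $\C(z)$, then $\deg v\geq\delta$. Equality holds if and only if they form a global frame of the vector bundle $\pi_*\cO(D_v)$.
\item[(b)] A scalar model is complete if and only if $\e$ and $\eh$ are admissible. It suffices that \eqref{complete} holds for one $N$.
\item[(c)] $W$ has a complete model on $(\M,\pi)$ if and only if there is a column $v$ such that $v$ and $Tv$ are both admissible.
\end{itemize}
\end{proposition}
\begin{proof} See Section \ref{sec:proof1}. \end{proof}

\paragraph{Main results.} Given a model, let $\gamma_\M=\pi^{-1}(\gamma)$ and let $\omega=\lambda\,d\pi$ be the scalar weight.

\begin{theorem}\label{thm:exist}
Let $W$ be any rational $r\times r$ weight of degree $d\geq1$ with $\det W\not\equiv0$. Then $W$ has a complete scalar model, and
\begin{equation}\label{upper}
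g(W)\leq \frac{r(r-1)d}{2}-r+1 .
\end{equation}
Every complete model has the following properties.
\begin{itemize}
\item[(a)] For $f\in\cL(D_N)$ and $\widehat f\in\cL(\widehat D_N)$, the differential $f\widehat f\omega$ has no pole on the closure of $\gamma_\M$, and $\langle P,Q\rangle=\int_{\gamma_\M}(P\e)(\eh Q)\,\omega$.
\item[(b)] $\cR_N^W$ exists if and only if there is a scalar kernel $R_N\in\cL(\widehat D_N)\otimes\cL(D_N)$ such that
\[
\int_{\gamma_\M}f\,R_N(\cdot,p)\,\omega=f(p),\qquad \int_{\gamma_\M}R_N(q,\cdot)\,\widehat f\,\omega=\widehat f(q)
\]
for all $f\in\cL(D_N)$ and $\widehat f\in\cL(\widehat D_N)$. In that case the two kernels determine each other:
\begin{equation}\label{kernels}
\big[R_N(w^{(j)},z^{(k)})\big]_{j,k=1}^r=\widehat E(w)\,\cR_N^W(w,z)\,E(z).
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof} See Section \ref{sec:proof1} and Appendix \ref{app}. \end{proof}

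For generic $T$, the right-hand side of \eqref{upper} is the genus of the spectral curve. The next theorem shows that, for large $d$, about two thirds of this genus is both necessary and sufficient.

\begin{theorem}\label{thm:generic}
Let $r,d\geq2$. For all $T$ in a non-empty Zariski open subset of $\cP_d^{r\times r}$, and all $\sigma\not\equiv 0$, the weight $W=\sigma T$ satisfies
\begin{equation}\label{generic}
g(W)=\Big\lceil\frac{r(r-1)(d-1)}{3}\Big\rceil-r+1,
\end{equation}
except for $(r,d)=(3,2)$, where $g(W)=1$.
\end{theorem}
\begin{proof} See Section \ref{sec:proof2}. \end{proof}

Here are the first values, with the genus of the spectral curve in parentheses.
\[
\begin{array}{c|cccc}
 & r=2&r=3&r=4&r=5\\\hline
d=2&0\ (1)&1\ (4)&1\ (9)&3\ (16)\\
d=3&1\ (2)&2\ (7)&5\ (15)&10\ (26)\\
d=4&1\ (3)&4\ (10)&9\ (21)&16\ (36)
\end{array}
\]
Special weights can require more than the generic genus. Let $J$ be the $r\times r$ matrix with ones just above the diagonal and zeros elsewhere.

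\begin{theorem}\label{thm:special}
\begin{itemize}
\item[(a)] Every weight of degree $d\leq1$ has $g(W)=0$.
\item[(b)] For $d\geq1$ we have $g(I_r+z^dJ)=(r-1)(d-1)$. In particular, \eqref{upper} is sharp for $r=2$ and every $d\geq 1$.
\end{itemize}
\end{theorem}
\begin{proof} See Section \ref{sec:appl}. \end{proof}

\begin{remark}
For $r\geq3$ and $d\geq2$ we do not know the maximum of $g(W)$ over all weights of degree $d$. It lies between the values in Theorem \ref{thm:generic} and \eqref{upper}, whose ratio tends to $2/3$ as $d\to\infty$. Note also that our surfaces depend on $T$, though not on $\sigma$. For the varying weights $z^{-M}A(z)^L$ of tiling models, the spectral curve of $A$ has the advantage of being independent of $L$.
\end{remark}

\paragraph{Genus $0$ situation.} Suppose that $\M$ is a sphere, with a coordinate $\zeta$ that is finite on the closure of $\gamma_\M$. If there are rational functions $h,\widehat h$ with $hL_N=\widehat h\widehat L_N=\cP_{rN-1}$, then
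\begin{equation}\label{planar}
\widehat h(\xi)\,\eh(\xi)\,\cR_N^W(\pi(\xi),\pi(\zeta))\,\e(\zeta)\,h(\zeta)=\cR_{rN}^{\mathcal W}(\xi,\zeta),\qquad \mathcal W=\frac{\lambda\pi'}{h\widehat h},
\end{equation}
whenever $\cR_N^W$ exists. The right-hand side is the ordinary CD kernel of the scalar weight $\mathcal W$ on $\gamma_\M$. This is the situation of \cite[Theorem 1.16 (e)]{Ch}. We call $W$ \emph{planar} if it has a model of this kind for some $N$.

\begin{corollary}
$W$ is planar if and only if $g(W)=0$, and then one model works for all $N$. All weights of degree $d\leq1$ are planar. For $d\geq2$, a generic weight is planar if and only if $r=d=2$.
\end{corollary}
\begin{proof}
The spaces $h^{-1}\cP_{rN-1}$ are exactly the Riemann--Roch spaces of dimension $rN$ on the sphere, and $D_N$ is the smallest divisor $D$ with $L_N\subset\cL(D)$. So the condition on $h,\widehat h$ is \eqref{complete}. Now apply Proposition \ref{prop:criterion} (b) and Theorems \ref{thm:generic} and \ref{thm:special}.
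\end{proof}

\begin{example}
The weight $\sigma(z)\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ is, for $\sigma=1$, the example given in \cite{Ch} of a weight that the theory there does not cover. A direct computation shows that \eqref{model} holds with
\[
\pi(\zeta)=\zeta+\zeta^{-1},\qquad \e=\begin{pmatrix}1\\ \zeta\end{pmatrix},\qquad \eh=\begin{pmatrix}\zeta&1\end{pmatrix},\qquad \lambda=\frac{\sigma(\zeta+\zeta^{-1})}{\zeta(1-\zeta^2)}.
\]
Both $L_N$ and $\widehat L_N$ are spanned by $\zeta^{1-N},\ldots,\zeta^N$. Hence, for bounded $\gamma$, \eqref{planar} holds with $h=\widehat h=\zeta^{N-1}$ and $\mathcal W(\zeta)=-\zeta^{-2N-1}\sigma(\zeta+\zeta^{-1})$.
\end{example}

\subsection{The scalar kernel in terms of an RH problem}

Completeness is what allows one to characterize the kernel by an RH problem with a $2\times2$ jump. Problems of this type are due to Bertola \cite{BePade,BeAb}; we record a version that needs no relation between $D_N$ and $\widehat D_N$. Assume that $\gamma$ is a disjoint union of smooth Jordan curves that avoid the critical values of $\pi$. After rescaling $\e$, $\eh$ and $\lambda$, we may assume that $\gamma_\M$ avoids $D_N$ and $\widehat D_N$. Fix $q\in\M$ outside $\gamma_\M$ and $\widehat D_N$.

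\subsubsection*{RH problem for $(f,\rho)$}
\begin{itemize}
\item[(a)] $f$ is a meromorphic function and $\rho$ is a meromorphic differential on $\M\setminus\gamma_\M$.
\item[(b)] Their boundary values from the left ($+$) and right ($-$) are continuous, and
$(f,\rho)_+=(f,\rho)_-\left(\begin{smallmatrix}1&\omega\\0&1\end{smallmatrix}\right)$ on $\gamma_\M$.
\item[(c)] $\dv f\geq-D_N$, $\dv\rho\geq\widehat D_N-q$, and $\Res_q\rho=\frac1{2\pi i}$.
\end{itemize}

\begin{proposition}
For a complete model, this problem has a unique solution if and only if $\cR_N^W$ exists, and then $f=R_N(q,\cdot)$.
\end{proposition}
\begin{proof}
The conditions on $f$ say that $f\in\cL(D_N)$. The jump $f\omega$ and the principal part at $q$ define a class in $H^1(K_\M(-\widehat D_N))$, which vanishes exactly when $\rho$ exists. By Serre duality this means that $\int_{\gamma_\M}f\widehat f\omega=\widehat f(q)$ for all $\widehat f\in\cL(\widehat D_N)$. Moreover $\rho$ is determined by $f$, because $\pi_*\cO(\widehat D_N)\cong\cO(N-1)^r$ has no $H^1$. The linear system for $f$ is square, so it is uniquely solvable exactly when the scalar pairing is non-degenerate. Theorem \ref{thm:exist} (b) finishes the proof.
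\end{proof}

\section{Applications to pencils and Jordan blocks}\label{sec:appl}

In this section we deduce Theorem \ref{thm:special} from Proposition \ref{prop:criterion}. We use the following form of the Riemann--Roch theorem:
\begin{equation}\label{RR}
\deg\pi_*\cO(D)=\deg D-\delta .
\end{equation}
To work near $z=\infty$, we replace $z$ by $1/z$ and $T$ by $z^{-d}T$. Let $S\subset\PP^1$ be the set of points at which $T$ is then singular. In a local coordinate $t$ at $z_0\in S$ we have the Smith form
\begin{equation}\label{smith}
T=U\diag(t^{k_1},\ldots,t^{k_r})U',
\end{equation}
with $U,U'$ holomorphic and invertible. The exponents $k_i=k_i(z_0)\geq0$, summed over $i$ and $z_0$, add up to $rd$.

\subsection{Weights of degree at most one}

Let $\pi$ be any rational function of $\zeta$ of degree $r$ that is unramified over $S$. The vector $v=(1,\zeta,\ldots,\zeta^{r-1})^T$ is admissible. If $d=0$, so is $Tv$.

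Let $d=1$, and let $Z=\sum_{z_0\in S}\sum_ik_i(z_0)\,z_0^{(i)}$. The divisor $D_v+\Xi-Z$ has degree $r-1$ and is thus linearly equivalent to $D_v$. So a basis of $\cL(D_v+\Xi-Z)$ forms an admissible column $v'$. Its entries lie in $\cL(D_v+\Xi)$, whence $v'=T'v$ with $T'\in\cP_1^{r\times r}$. The pencil $T'$ is the matrix of the inclusion
\[
\pi_*\cO(D_v+\Xi-Z)\subset\pi_*\cO(D_v+\Xi)
\]
in global frames. In local frames adapted to the sheets, this inclusion is $\diag(t^{k_i})$. Therefore $T$ and $T'$ have the same finite and infinite elementary divisors. By the theorem of Weierstrass \cite[Chapter XII]{Ga}, two regular pencils with this property satisfy $T=AT'B$ with constant invertible $A,B$. Then $B^{-1}v$ and $TB^{-1}v=Av'$ are admissible, which proves Theorem \ref{thm:special} (a).

\subsection{Jordan blocks}

Let $T=I_r+z^dJ$. Suppose that $v$ and $v'=Tv$ are admissible, and let $D$ be the pointwise minimum of $D_v$ and $D_{v'}$. Since $v'_r=v_r$ is a non-zero element of $\cL(D)$, we have $\deg D\geq0$. The local sections of $\pi_*\cO(D)$ are the functions $Pv'=(PT)v$ for which both rows $P$ and $PT$ are holomorphic. For holomorphic $P$ this is automatic at finite points, and at $\infty$ it means $P_i=O(z^{-d})$ for $i<r$. Thus $\pi_*\cO(D)\cong\cO(-d)^{r-1}\oplus\cO$, and \eqref{RR} gives $\delta\geq(r-1)d$. That is, $g\geq(r-1)(d-1)$.

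Conversely, the previous subsection gives a rational function $\phi$ of degree $r$, unramified over $0$ and $\infty$, and a column $v(\zeta)$ such that $v$ and $(I_r+\phi J)v$ are admissible for $\phi$. Let $\M$ be the surface $z^d=\phi(\zeta)$. It is a $d$-sheeted cover of the $\zeta$-sphere, totally ramified at $2r$ points and unramified elsewhere. So it is connected, of genus $(r-1)(d-1)$, and $z$ has degree $r$ on it. On $\M$ the columns $v$ and $Tv$ have degree $(r-1)d=\delta$, and their values on the $r$ sheets over a general $z$ are independent. Hence they are admissible. This proves Theorem \ref{thm:special} (b).

\section{Proofs of Theorems \ref{thm:exist} and \ref{thm:generic}}

\subsection{Proofs of Proposition \ref{prop:criterion} and Theorem \ref{thm:exist}}\label{sec:proof1}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
(a) The entries of $v$ define an injective map $\cO^r\to\pi_*\cO(D_v)$ between bundles of rank $r$. By \eqref{RR} its determinant has $\deg v-\delta$ zeros.

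(b) Since $W=E\Lambda\widehat E$ is generically invertible, the entries of $\e$ are independent over $\C(z)$, and $\dim L_N=rN$. If $\e$ is admissible, we twist the isomorphism of (a) by $\cO(N-1)$ and take sections to get $L_N=\cL(D_N)$. If $L_N=\cL(D_N)$ for one $N$, then $rN\geq\deg\e+r(N-1)+1-g$, so $\deg\e\leq\delta$. The same applies to $\eh$.

(c) A column $v$ with independent entries is a basis of the field $\C(\M)$ over $\C(z)$. Its dual basis for the trace form is a row $v^*$ with $\sum_jv(z^{(j)})v^*(z^{(j)})=I_r$. Let $B_\pi$ be the ramification divisor, which has degree $2\delta$. The trace form identifies $\pi_*\cO(B_\pi-D)$ with the dual of $\pi_*\cO(D)$. If $v$ is admissible, the entries of $v^*$ therefore lie in $\cL(B_\pi-D_v)$, so $\deg v^*\leq\delta$ and $v^*$ is admissible. By symmetry the converse holds too.

If $v$ and $Tv$ are admissible, then $\e=Tv$, $\eh=v^*$, $\lambda=\sigma$ is a complete model. Given a complete model, define $v$ by $v^*=\eh$. Then $v$ is admissible, and $W\widehat E^{-1}=E\Lambda$ says that $Wv=\lambda\e$. So $Tv$ is admissible as well.
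\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
In Appendix \ref{app} we find an invertible constant matrix $C$, a connected surface whose genus satisfies \eqref{upper}, and an admissible $v$ with $Tv=\mu Cv$ for a scalar function $\mu\not\equiv0$. Then $\deg Tv=\deg v$, so $Tv$ is admissible and Proposition \ref{prop:criterion} (c) applies.

Now take any complete model. By \eqref{model}, the trace (sum over the sheets) of $(P\e)(\eh Q)\omega$ is $PWQ\,dz$. This differential is holomorphic at each point $z_0\in\PP^1$ of the closure of $\gamma$. The bundle $\pi_*\cO(D_N)\cong\cO(N-1)^r$ is generated by its global sections. Hence, for every function $\psi$ holomorphic near $\pi^{-1}(z_0)$, the product $\psi f$ is a combination of elements of $L_N$ with coefficients holomorphic at $z_0$. So the trace of $\psi f\widehat f\omega$ is holomorphic at $z_0$. If $f\widehat f\omega$ had a pole above $z_0$, a suitable $\psi$ would give this trace a non-zero residue. This proves (a).

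By (a), the bijections $P\mapsto P\e$ and $Q\mapsto\eh Q$ carry \eqref{pairing} to the scalar pairing between $\cL(D_N)$ and $\cL(\widehat D_N)$. So one pairing is non-degenerate exactly when the other is. In that case dual bases correspond, which gives $R_N(q,p)=\eh(q)\cR_N^W(\pi(q),\pi(p))\e(p)$. This is \eqref{kernels}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}\label{sec:proof2}

\paragraph{An interpolation problem.} Let $V=\C^r$ and $X=\PP^1\times\PP(V)$, where $\PP(V)$ is the space of lines in $V$. On $X$ and its subvarieties, $\cO(1)$ denotes the pull-back of the hyperplane bundle of $\PP(V)$, and $\pi$ denotes the projection to $\PP^1$. In this subsection we allow $r=1$.

Call a smooth connected curve $\Gamma\subset X$ \emph{admissible} if it has degree $r$ over $\PP^1$ and $V^*\otimes\cO\to\pi_*\cO_\Gamma(1)$ is an isomorphism. Its \emph{degree} is $\deg\cO_\Gamma(1)=\delta=g+r-1$. An admissible column $v$ embeds $\M$ in $X$ by $(\pi,[v])$, because its entries span the sections of $\cO(D_v)$ on every scheme-theoretic fibre of $\pi$. So admissible curves are the same as admissible columns up to scalar factors.

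We use two standard facts about a nodal curve $\Gamma\subset X$ with smooth components and normal bundle $\cN_\Gamma$.
\begin{itemize}
\item[(F1)] If $H^1(\cN_\Gamma)=0$, the Hilbert scheme is smooth at $\Gamma$, with tangent space $H^0(\cN_\Gamma)$ \cite{Se}.
\item[(F2)] For a component $\Gamma'$, the sections of $\cN_\Gamma|_{\Gamma'}$ are the meromorphic sections of $\cN_{\Gamma'}$ whose only poles are simple poles at the nodes, in the direction of the other branch. A section of $\cN_\Gamma$ smooths a node to first order if and only if it has a pole there \cite[Corollary 3.2]{HH}, \cite[Lemma 2.6]{GHS}.
\end{itemize}
Let $\Gamma$ be admissible. Then $H^1(\cO_\Gamma(1))=0$, and the Euler sequence gives a generically surjective map $V\otimes\cO_\Gamma(1)\to\cN_\Gamma$. Hence $H^1(\cN_\Gamma)=0$. The bundle $\cN_\Gamma$ has rank $r-1$ and degree $2r+r\delta+2g-2$. So the admissible curves of degree $\delta$ form a smooth open subset of the Hilbert scheme, of dimension
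\begin{equation}\label{dim}
2r+r\delta+2g-2+(r-1)(1-g)=3\delta+r(r-1).
\end{equation}

For $x\geq0$, say that the triple $(r,x,\delta)$ is \emph{attained} if $n=r+x$ general points of $X$ lie on an admissible curve of degree $\delta$. Equivalently, the map $(\Gamma,p_1,\ldots,p_n)\mapsto(p_1,\ldots,p_n)\in X^n$, where $p_i\in\Gamma$, is a submersion somewhere. It is then a submersion for the same $\Gamma$ and general $p_i\in\Gamma$. Since $\dim X=r$, \eqref{dim} gives the necessary condition
\begin{equation}\label{necessary}
3\delta\geq(r-1)x .
\end{equation}

\begin{lemma}\label{lem:reduction}
For generic $T\in\cP_d^{r\times r}$, the number $g(W)+r-1$ is the least $\delta$ such that $(r,r(d-1),\delta)$ is attained, provided there is one.
\end{lemma}
\begin{proof}
Let $n=rd$. We may assume that $T$ has an invertible leading coefficient and that $\det T$ has simple zeros $z_1,\ldots,z_n$. Let $\kappa(T)$ be the set of the $n$ points $(z_i,\ker T(z_i))\in X$. If $\kappa(T')=\kappa(T)$, then $T'T^{-1}$ has no pole on $\PP^1$ and is constant. So the image of $\kappa$ has dimension $r^2(d+1)-r^2=rn$, and is dense in the $n$-th symmetric power of $X$.

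It remains to show that, for an admissible $v$ with curve $\Gamma$, the column $Tv$ is admissible if and only if $\kappa(T)\subset\Gamma$. We have $D_{Tv}=D_v+d\,\Xi-Z$, where $Z\geq0$ has a point above $z_i$ exactly when $(z_i,\ker T(z_i))\in\Gamma$. If this holds for all $i$, then $\deg Tv\leq\delta$, and $Tv$ is admissible. If it fails for some $i$ and $Tv$ is admissible, then $v$ and $Tv$ are frames of the same bundle near $z_i$. This contradicts $\det T(z_i)=0$.
\end{proof}

\paragraph{Gluing two curves.} The next lemma is the main step.

\begin{lemma}\label{lem:glue}
Let $r_1,r_2\geq1$, $x_1,x_2,j\geq0$ and $m\geq\max(1,j)$ be integers, and put $h_1=r_2x_1$, $h_2=r_1x_2$. Suppose that $(r_1,x_1+j,\delta_1)$ and $(r_2,x_2+j,\delta_2)$ are attained, and that
\begin{equation}\label{gluecond}
h_1+h_2\leq3m-j,\qquad \max(h_1,h_2)\leq2m-j .
\end{equation}
Then $(r_1+r_2,\;x_1+x_2+j,\;\delta_1+\delta_2+m)$ is attained.
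\end{lemma}

\begin{proof}
\emph{Step 1: a nodal curve.} Write $V=V_1\oplus V_2$ with $\dim V_i=r_i$, and let $X_i=\PP^1\times\PP(V_i)\subset X$. Choose admissible curves $\Gamma_i\subset X_i$ of degree $\delta_i$ for which the evaluation map is a submersion at $r_i+x_i+j$ general points. After moving $\Gamma_2$ by an automorphism of $\PP^1$, the two covers have no common branch point. Then
\[
Y=\Gamma_1\times_{\PP^1}\Gamma_2
\]
is smooth. It is also irreducible: the intersection of the two Galois closures is unramified over $\PP^1$, hence trivial.

Choose general sets $A_i\subset\Gamma_i$ of $r_i+x_i$ points, and then general points $y_k=(a_k,b_k)\in Y$, $k=1,\ldots,m$. Let $\ell_k$ be the line through $a_k$ and $b_k$ in the fibre of $\pi$ that contains them. The curve
\[
\Gamma_0=\Gamma_1\cup\Gamma_2\cup\ell_1\cup\cdots\cup\ell_m
\]
is connected and nodal. It has degree $r=r_1+r_2$ over $\PP^1$, degree $\delta=\delta_1+\delta_2+m$, and arithmetic genus $\delta-r+1$. We mark on it the points of $A_1$ and $A_2$, and a general point $c_k\in\ell_k$ for each $k\leq j$. This makes $n=r+x_1+x_2+j$ points.

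\smallskip
\emph{Step 2: smoothing.} Let $\cN=\cN_{\Gamma_0}$. By (F2),
\[
\cN|_{\Gamma_i}=\cN_{\Gamma_i/X_i}\oplus\mathcal E_i,\qquad i=1,2.
\]
Here $\mathcal E_1$ is the sheaf of sections of $V_2\otimes\cO_{\Gamma_1}(1)$ with at most simple poles at the $a_k$, the residue at $a_k$ lying in the line $b_k\subset V_2$. The sheaf $\mathcal E_2$ is defined symmetrically. Since $H^1(\cO_{\Gamma_i}(1))=0$, the residues of a global section of $\mathcal E_i$ can be prescribed freely within these lines, and $H^1(\cN|_{\Gamma_i})=0$.

The normal bundle of $\ell_k$ is $\cO(1)^{r-2}\oplus\cO$, and the $\Gamma_i$ are transverse to the fibre containing $\ell_k$. So $\cN|_{\ell_k}$ is an extension of $\cO(2)$ by $\cO(1)^{r-2}$, and $H^1(\cN|_{\ell_k}(-a_k-b_k))=0$. From the exact sequence
\[
0\to\bigoplus_k\cN|_{\ell_k}(-a_k-b_k)\to\cN\to\cN|_{\Gamma_1}\oplus\cN|_{\Gamma_2}\to0
\]
we conclude that $H^1(\cN)=0$ and that
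\begin{equation}\label{onto}
H^0(\cN)\to H^0(\mathcal E_1)\oplus H^0(\mathcal E_2)\quad\text{is surjective.}
\end{equation}
By (F1) and (F2), the Hilbert scheme is smooth at $\Gamma_0$, and a general deformation $\Gamma$ of $\Gamma_0$ is smooth and connected.

This $\Gamma$ is admissible. Indeed, a section of $\cO(1)\otimes\pi^*\cO(-1)$ on $\Gamma_0$ vanishes on each $\Gamma_i$, and then on each $\ell_k$, where it has two zeros. Also, $V^*\to H^0(\cO_{\Gamma_0}(1))$ is injective. Both properties pass to $\Gamma$. By \eqref{RR}, the bundle $\pi_*\cO_\Gamma(1)$ has degree $0$, and its twist by $\cO(-1)$ has no sections. So it is trivial, and its space of sections is $V^*$.

Let $H$ be the space of curves with $n$ marked points, which is smooth at our marked curve, and let $\Phi:H\to X^n$ be the evaluation map. It now suffices to show that $\Phi$ is a submersion at points arbitrarily close to $\Gamma_0$. The locus where this holds is Zariski open, so it will then contain an admissible curve.

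\smallskip
\emph{Step 3: rescaling.} Let $F$ be the manifold of all configurations as in Step 1 near the chosen one, which we call $t_0$. Let $c:F\to H$ be the natural map. Then $\Phi\circ c$ takes values in the submanifold
\[
\mathcal Z=X_1^{\,r_1+x_1}\times X_2^{\,r_2+x_2}\times X^j\subset X^n,
\]
and it is a submersion onto $\mathcal Z$ at $t_0$. To see this, note that a point of $X$ near $c_k$ lies on a unique line, contained in a fibre of $\pi$, that meets $X_1$ and $X_2$. It thus determines $a_k$ and $b_k$ holomorphically. By hypothesis, $\Gamma_1$ can follow any small motion of $A_1$ and $a_1,\ldots,a_j$, and likewise for $\Gamma_2$.

Identify $H$ locally with an open subset of a vector space. Take local coordinates $(\xi,\eta)$ on $X^n$ with $\mathcal Z=\{\eta=0\}$. For $t\in F$ and a vector $s$, put
\[
\Phi_\varepsilon(t,s)=(\xi,\varepsilon^{-1}\eta)\big(\Phi(c(t)+\varepsilon s)\big).
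\]
As $\varepsilon\to0$, these holomorphic maps converge locally uniformly to
\[
\Phi_0(t,s)=\big(\xi(\Phi(c(t))),\ d(\eta\circ\Phi)_{c(t)}\,s\big).
\]
If $\Phi_0$ is a submersion at some $(t_0,s_0)$, then so is $\Phi_\varepsilon$ for small $\varepsilon\neq0$, and hence so is $\Phi$ at $c(t_0)+\varepsilon s_0$.

The first component of $\Phi_0$ is a submersion, and it stays constant when only $y_{j+1},\ldots,y_m$ and $s$ vary. It is therefore enough that the second component be a submersion in these variables. The normal space of $\mathcal Z$ is
\[
(V_2\otimes\cO(1))|_{A_1}\oplus(V_1\otimes\cO(1))|_{A_2}.
\]
In it, the second component equals $(\varphi_1|_{A_1},\varphi_2|_{A_2})$, where $\varphi_i\in H^0(\mathcal E_i)$ are the images of $s$ under \eqref{onto}. Since \eqref{onto} is surjective, we are reduced to finding a point above $t_0$ at which
\[
\Psi(y_{j+1},\ldots,y_m,\varphi_1,\varphi_2)=(\varphi_1|_{A_1},\varphi_2|_{A_2})
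\]
is a submersion. The domain of $\Psi$ is the vector bundle over the space of $(y_{j+1},\ldots,y_m)$ with fibre $H^0(\mathcal E_1)\oplus H^0(\mathcal E_2)$.

\smallskip
\emph{Step 4: the differential of $\Psi$.} The image of $d\Psi$ contains the values of all pairs $(\varphi_1,\varphi_2)$ without poles, so we work modulo these. The cokernel of $H^0(V_2\otimes\cO_{\Gamma_1}(1))\to(V_2\otimes\cO(1))|_{A_1}$ is $H^1(V_2\otimes\cO_{\Gamma_1}(1)(-A_1))$. Its Serre dual is
\[
U_1=H^0\big(V_2^*\otimes K_{\Gamma_1}(A_1)\otimes\cO(-1)\big).
\]
Since $h^0(\cO_{\Gamma_1}(1))=r_1$ and $A_1$ consists of $r_1+x_1$ general points, $\dim U_1=r_2x_1=h_1$.

For $u\in U_1$ and $(a,b)\in Y$, restrict the linear form $u(a)$ to the line $b\subset V_2$. This defines a section $\tilde u$ of a line bundle on $Y$. The map $u\mapsto\tilde u$ is injective, because a general fibre of $\Gamma_2$ spans $V_2$. By the residue theorem, the value of $\varphi_1|_{A_1}$ on $u$ is
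\[
\sum_{p\in A_1}\Res_p\langle u,\varphi_1\rangle=-\sum_{k=1}^m\alpha_k\,\tilde u(y_k),
\]
where $\alpha_k\in\C$ is the residue of $\varphi_1$ at $a_k$ in local trivializations. In the same way we get a space $U_2$ of dimension $h_2$, and residues $\beta_k$ of $\varphi_2$. By Step 2, the $\alpha_k$ and $\beta_k$ are free parameters. So it remains to show that the map to $U_1^*\oplus U_2^*$ given by
\begin{equation}\label{terracini}
(y_{j+1},\ldots,y_m,\alpha,\beta)\longmapsto\Big[(u_1,u_2)\mapsto\sum_{k=1}^m\big(\alpha_k\tilde u_1(y_k)+\beta_k\tilde u_2(y_k)\big)\Big]
\end{equation}
is a submersion for some $\alpha,\beta$.

By \eqref{gluecond} and $m\geq j$, we can split $\{j+1,\ldots,m\}=I_1\sqcup I_2$ with $m+|I_i|\geq h_i$ for $i=1,2$. Let $\alpha$ and $\beta$ be the indicator vectors of $I_1$ and $I_2$. Suppose that $(u_1,u_2)$ annihilates the image of the differential of \eqref{terracini}. Differentiating in $\alpha_k$ and $\beta_k$ shows that $\tilde u_1$ and $\tilde u_2$ vanish at every $y_k$. Differentiating in $y_k$ shows that $\tilde u_i$ has a double zero at $y_k$ for $k\in I_i$.

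On the irreducible curve $Y$, a zero at a general point imposes one condition on any non-zero space of sections. A double zero there imposes two conditions on any space of dimension at least $2$, because a non-constant meromorphic function has non-zero derivative at a general point. Applying this to $y_1,\ldots,y_m$ in turn, and using $m+|I_i|\geq h_i$, we get $u_1=u_2=0$.
\end{proof}

\paragraph{End of the proof.} Let $k=d-1\geq1$ and $\delta(r)=\lceil r(r-1)k/3\rceil$. Call $r$ \emph{good} if $(r,rk,\delta(r))$ is attained. By \eqref{necessary} and Lemma \ref{lem:reduction}, formula \eqref{generic} holds for every good $r\geq2$.

The triple $(1,x,0)$ is attained for all $x\geq0$, since then $X=\PP^1$. In particular $1$ is good. Next, we claim that
\begin{equation}\label{rule}
r_1,r_2\text{ good, and either } 3\mid r_1\text{ or }r_1\equiv r_2\equiv1\ (\mathrm{mod}\ 3)\quad\Longrightarrow\quad r_1+r_2\text{ good.}
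\end{equation}
Apply Lemma \ref{lem:glue} with $j=0$, $x_i=r_ik$ and $m=\lceil2r_1r_2k/3\rceil$; the conditions \eqref{gluecond} hold. At least two of the numbers $r_1(r_1-1)k$, $r_2(r_2-1)k$, $2r_1r_2k$ are multiples of $3$. So $\delta(r_1)+\delta(r_2)+m=\delta(r_1+r_2)$, which proves \eqref{rule}. In particular $2$ is good.

For $a\geq1$, gluing $(1,a,0)$ and $(1,2a,0)$ with $j=0$ and $m=a$ shows that $(2,3a,a)$ is attained.

\smallskip
\emph{The case $k\geq2$.} Let $a=\lceil k/2\rceil$ and $b=\lfloor k/2\rfloor$. Glue $(2,3a,a)$ and $(1,3b,0)$ with $j=0$ and $m=a+2b$. Here $(h_1,h_2)=(3a,6b)$, and \eqref{gluecond} holds because $b\leq a\leq4b$. The result is $(3,3k,2k)$, so $3$ is good. By \eqref{rule}, every $r$ is good.

\smallskip
\emph{The case $k=1$.} We apply Lemma \ref{lem:glue} four times:
\[
\begin{array}{cc|ccc|c}
(r_1,x_1+j,\delta_1)&(r_2,x_2+j,\delta_2)&j&(h_1,h_2)&m&\text{result}\\\hline
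(2,3,1)&(2,3,1)&2&(2,2)&2&(4,4,4)\\
(4,4,4)&(2,3,1)&1&(6,8)&5&(6,6,10)\\
(4,4,4)&(1,2,0)&0&(4,8)&4&(5,6,8)\\
(5,6,8)&(4,4,4)&1&(20,15)&12&(9,9,24)
\end{array}
\]
Thus $4$, $6$ and $9$ are good. By \eqref{rule}, so are $5=4+1$, $7=6+1$, $8=6+2$, and inductively $r=6+(r-6)$ for all $r\geq10$.

There remains $r=3$. The triple $(3,3,2)$ is not attained, since an admissible curve of degree $2$ projects to a conic in $\PP^2$, and six general points do not lie on a conic. Gluing $(2,2,1)$ and $(1,1,0)$ with $j=0$ and $m=2$ shows that $(3,3,3)$ is attained. So $g(W)=1$ for $(r,d)=(3,2)$, and Theorem \ref{thm:generic} is proved.\qed

\appendix
\section{On the eigenvalues and eigenvectors of $C^{-1}T$}\label{app}

Let $d\geq1$. We construct the surface and the column $v$ used in the proof of Theorem \ref{thm:exist}. For an invertible matrix $C$, consider the curve
\[
\Sigma_C=\{(z,\mu):\det(T(z)-\mu C)=0\}
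\]
in the total space of $\cO_{\PP^1}(d)$. Recall the non-empty set $S$ from Section \ref{sec:appl}. We first show that almost every $C$ has three properties.

\paragraph{(i) $\Sigma_C$ is smooth over $\PP^1\setminus S$.} There $\mu\neq0$, and $\Sigma_C$ is the preimage of the singular matrices under $(z,\mu)\mapsto\mu^{-1}T(z)-C$. By Sard's theorem, for almost every $C$ this map is transverse to all rank strata. It then misses the matrices of corank at least $2$, which have codimension $4$. So $\Sigma_C$ is smooth there.

\paragraph{(ii) Near each $z_0\in S$ there are $r$ distinct holomorphic eigenvalues, with holomorphic eigenvectors that are independent at $z_0$.} By \eqref{smith}, the equation $Tv=\mu Cv$ becomes
\[
\diag(t^{k_1},\ldots,t^{k_r})\,y=\mu G(t)y,\qquad y=U'v,\quad G=U^{-1}CU'^{-1},
\]
and $G(0)$ is generic when $C$ is. Fix a value $k$ taken by the $k_i$. Split the indices into three groups $<$, $=$, $>$ by comparing $k_i$ with $k$. Put $\mu=t^k\nu$ and divide the $i$-th equation by $t^{\min(k_i,k)}$. The system stays holomorphic, and at $t=0$ it reads
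\[
y_<=0,\qquad y_==\nu(Gy)_=,\qquad \nu(Gy)_>=0 .
\]
For generic $G(0)$, the block $G_{>>}$ is invertible and the Schur complement $G'=G_{==}-G_{=>}G_{>>}^{-1}G_{>=}$ has distinct non-zero eigenvalues. The determinant of the system at $t=0$ is a non-zero constant times a power of $\nu$ times $\det(I-\nu G')$. Each of its non-zero roots is simple, and so extends to a holomorphic solution $(\nu(t),y(t))$ with $y(0)\neq0$. For these solutions $y_<(0)=0$, and the vectors $y_=(0)$ form an eigenbasis of $G'$. Letting $k$ vary, we get $r$ distinct eigenvalues. Their eigenvectors at $t=0$ form a block triangular matrix with invertible diagonal blocks.

\paragraph{(iii) The matrices $C^{-1}T(z)$ have no common invariant subspace other than $0$ and $\C^r$.} Since $d\geq1$, we can choose $z_1\notin S$ and $z_2$ such that $B=T(z_1)^{-1}T(z_2)$ is not scalar. A common invariant subspace is invariant under $B$ and under the generic matrix $A=C^{-1}T(z_1)$. For $0<l<r$, the $B$-invariant subspaces of dimension $l$ form a variety of dimension less than $l(r-l)$. Preserving one given subspace imposes $l(r-l)$ conditions on $A$. So a generic $A$ preserves none of them.

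\paragraph{Conclusion.} Fix such a $C$. By (ii), $\Sigma_C$ is reduced. Let $\pi:\M\to\PP^1$ be its normalization, and let $v$ be a meromorphic solution of $Tv=\mu Cv$ that does not vanish identically on any component. We claim that the entries of $v$ form a frame of $\pi_*\cO(D_v)$ at every point $z_0$.

For $z_0\in S$ this follows from (ii). For $z_0\notin S$, (i) shows that the stalk of $\pi_*\cO_\M$ is $\cO_{z_0}[\mu]$. The $\cO_{z_0}$-span of the entries of $v$ is stable under $\mu$, since $\mu v=C^{-1}Tv$. It is therefore a $\pi_*\cO_\M$-submodule of the stalk of $\pi_*\cO(D_v)$. It contains a generator of $\cO(D_v)$ at each point above $z_0$, so it is the whole stalk.

If $\M$ were disconnected, the trivial bundle $\pi_*\cO(D_v)\cong\cO^r$ would split according to the components. The corresponding projections are endomorphisms of $\cO^r$, hence constant matrices. They commute with multiplication by $\mu$, that is, with all $C^{-1}T(z)$. This contradicts (iii). So $\M$ is connected, and $v$ is admissible by Proposition \ref{prop:criterion} (a).

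Finally, the discriminant of $\det(\mu I_r-C^{-1}T(z))$ with respect to $\mu$ is a non-zero section of $\cO(r(r-1)d)$. At each point it vanishes to an order at least the total ramification of $\pi$ above that point. Hence $2g+2r-2\leq r(r-1)d$, which is \eqref{upper}.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{Al} V. Alves, Asymptotics of matrix orthogonal polynomials with non-scalar varying exponential weights, arXiv:2611.12262.
\bibitem{ALY} A. Atanasov, E. Larson and D. Yang, Interpolation for normal bundles of general curves, \emph{Mem. Amer. Math. Soc.} \textbf{257} (2019).
\bibitem{BNR} A. Beauville, M.S. Narasimhan and S. Ramanan, Spectral curves and the generalised theta divisor, \emph{J. Reine Angew. Math.} \textbf{398} (1989), 169--179.
\bibitem{BePade} M. Bertola, Pad\'e approximants on Riemann surfaces and KP tau functions, arXiv:2101.09557.
\bibitem{BeAb} M. Bertola, Abelianization of matrix orthogonal polynomials, arXiv:2107.12998.
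\bibitem{BeEll} M. Bertola, Nonlinear steepest descent approach to orthogonality on elliptic curves, arXiv:2108.11576.
\bibitem{Ch} C. Charlier, Matrix orthogonality in the plane versus scalar orthogonality in a Riemann surface, arXiv:2009.13098.
\bibitem{DK} M. Duits and A.B.J. Kuijlaars, The two-periodic Aztec diamond and matrix valued orthogonal polynomials, \emph{J. Eur. Math. Soc.} \textbf{23} (2021), 1075--1131.
\bibitem{Ga} F.R. Gantmacher, \emph{The Theory of Matrices}, Vol. 2, Chelsea, 1959.
\bibitem{GHS} T. Graber, J. Harris and J. Starr, Families of rationally connected varieties, \emph{J. Amer. Math. Soc.} \textbf{16} (2003), 57--67.
\bibitem{GK} A. Groot and A.B.J. Kuijlaars, Matrix-valued orthogonal polynomials related to hexagon tilings, \emph{J. Approx. Theory} \textbf{270} (2021).
\bibitem{HH} R. Hartshorne and A. Hirschowitz, Smoothing algebraic space curves, in \emph{Algebraic Geometry, Sitges 1983}, Lecture Notes in Math. \textbf{1124}, Springer, 1985, 98--131.
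\bibitem{LV} E. Larson and I. Vogt, Interpolation for Brill--Noether curves, \emph{Forum Math. Pi} \textbf{11} (2023).
\bibitem{Se} E. Sernesi, \emph{Deformations of Algebraic Schemes}, Springer, 2006.
\bibitem{Wi} E. Witten, More on gauge theory and geometric Langlands, arXiv:1506.04293.
\end{thebibliography}

\end{document}
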